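# An inhomogeneous Dirichlet theorem for every matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be any real $m\times n$ matrix and $\psi$ any non-increasing function tending to zero. We prove that the set of $b\in\mathbb R^m$ for which the system
$$\|Aq+b-p\|^m<\psi(T),\qquad \|q\|^n<T$$
has an integer solution for all large $T$ is null or conull, and we give a series that decides which. Kleinbock and Wadleigh obtained such a law for almost every $A$. For a general fixed matrix it was known only up to a rescaling of $\psi$. Our series runs over blocks such as $j!\le T<(j+1)!$, and we show that in general these blocks cannot be made essentially shorter.

## 1. Introduction and motivation

### 1.1. Pairs and slices

Fix $m,n\in\mathbb N$, put $k=m+n$, and let $M_{m,n}$ be the space of real $m\times n$ matrices. Fix arbitrary norms on $\mathbb R^m$ and $\mathbb R^n$, both written $\|\cdot\|$. (The works quoted below use supremum norms.) Given a non-increasing $\psi:[T_0,\infty)\to\mathbb R_+$, a pair $(A,b)\in M_{m,n}\times\mathbb R^m$ is called *$\psi$-Dirichlet* if
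$$\|Aq+b-p\|^m<\psi(T),\qquad \|q\|^n<T \tag{1.1}$$
has a solution $(p,q)\in\mathbb Z^m\times\mathbb Z^n$ for every sufficiently large $T$. The basic metric result on this notion is the following.

**Theorem 1.1** (Kleinbock–Wadleigh [KW, Theorem 1.6]). *The set of $\psi$-Dirichlet pairs is null if $\sum_j j^{-2}\psi(j)^{-1}$ diverges, and conull if it converges.*

T. Kim and W. Kim [KK] extended this theorem to Hausdorff measures and to every fixed $b\notin\mathbb Z^m$. Weighted versions are due to He [H] and Neckrasov [N]. The remaining slices are those with a fixed matrix,
$$D_A(\psi):=\{b\in\mathbb T^m:(A,b)\text{ is $\psi$-Dirichlet}\},\qquad \mathbb T^m=\mathbb R^m/\mathbb Z^m .$$
Theorem 1.1 gives their Lebesgue measure $\lambda$ for $A$ outside an unspecified null set, which depends on $\psi$. The problem of treating individual matrices was raised in [KW, §7.3]. From now on we assume $\psi(T)\to0$, since otherwise there is no zero-one law already for $A=0$.

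Moshchevitin and Neckrasov [MN], building on a transference theorem of Jarník, found conditions on $A^{\mathsf T}$ under which $D_A(\psi)$ is null, and others under which it is everything. The two conditions differ by constant factors. Kim and Neckrasov [KN2, Theorem 1.9] considered the rescalings $\psi^{(t)}(T)=t^m\psi(T/t^n)$ of a continuous, strictly decreasing $\psi$. They showed that there is a threshold $t_0\in[0,\infty]$ such that $D_A(\psi^{(t)})$ is null for $t<t_0$ and conull for $t>t_0$.

At the threshold these results do not even say that the measure is $0$ or $1$. By contrast, for asymptotic approximation with a fixed matrix an exact series criterion is now known, under a regularity condition on $\psi$ [KN1]. This leaves the following question.

**Question 1.2.** *For arbitrary $A$ and $\psi$, must $D_A(\psi)$ be null or conull? If so, which series decides between the two?*

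### 1.2. A fixed matrix: the main result

Let $E(T)\subset\mathbb T^m$ be the set of $b$ for which (1.1) has no solution. It is what remains of the torus after removing the open balls of radius $\psi(T)^{1/m}$ around the points $Aq$ with $\|q\|^n<T$. For an interval $I$ put $E(I)=\bigcup_{T\in I}E(T)$. This is a Borel set, because the closed sets $E(T)$ increase with $T$ as long as the set of permitted $q$ stays the same.

Call an increasing sequence $(T_j)$ *admissible* for $\psi$ if there is $\varepsilon>0$ such that
$$T_{j+1}\ge j^{\varepsilon}\,T_j\quad\text{and}\quad \psi(T_{j+1})\le j^{-\varepsilon}\,\psi(T_j)\qquad\text{for all large }j. \tag{1.2}$$
Admissible sequences exist for every $\psi$ tending to zero. Our main result answers Question 1.2.

**Theorem 1.3.** *Let $A\in M_{m,n}$ be arbitrary, let $\psi$ be non-increasing and tend to zero, and let $(T_j)$ be any admissible sequence. Then $D_A(\psi)$ has zero (resp. full) measure if and only if the series*
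$$\sum_j\lambda\big(E([T_j,T_{j+1}))\big) \tag{1.3}$$
*diverges (resp. converges).*

No Diophantine condition on $A$ and no regularity of $\psi$ is assumed. We note that:

- if $T^a\psi(T)$ is eventually non-increasing for some $a>0$, one can take $T_j=j!$, so that each term involves only a range of the form $[T,T\log T]$;
- for supremum norms, each term is the volume of a finite union of boxes.

The terms of (1.3) are not given in closed form, but they can be estimated by a classical invariant. Let $\Lambda_A=\{(Aq-p,q):p\in\mathbb Z^m,\ q\in\mathbb Z^n\}$. Let $\kappa(T)$ be the *covering radius* of $\Lambda_A$ with respect to the body
$$\{(x',x'')\in\mathbb R^m\times\mathbb R^n:\|x'\|^m\le\psi(T),\ \|x''\|^n\le T\},$$
that is, the least factor by which the body must be dilated for its $\Lambda_A$-translates to cover $\mathbb R^k$.

We will see in §2 that the threshold $t_0$ equals $\limsup\kappa(T)$. So the open case is $\limsup\kappa(T)=1$. This case occurs for every $A$ such that $A\mathbb Z^n$ is dense in $\mathbb T^m$: take $\psi(T)$ to be the least value for which $\kappa(T)\le1$. The following tests apply to it.

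**Theorem 1.4.** *Let $A$ and $\psi$ be as in Theorem 1.3.*

(a) *There is $C=C(m,n)$ such that $D_A(\psi)$ is conull whenever $\kappa(T)\le1+(\log T)^{-C}$ for all large $T$.*

(b) *Suppose that $\sum_j\max(\kappa(S_j)-1,0)^{m+n}=\infty$ for some sequence with $S_{j+1}\ge2S_j$ and $\psi(S_{j+1})\le\psi(S_j)/2$. Then $D_A(\psi)$ is null.*

It would be natural to expect Theorem 1.3 to hold with dyadic blocks, at least when $\psi(T)\asymp1/T$. This is false.

**Theorem 1.5.** *Let $m=n=1$, with the usual absolute value, and let $A=(1+\sqrt5)/2$. Let $T_j\nearrow\infty$ satisfy $\log(T_{j+1}/T_j)=o(\log\log T_j)$. Then there is a non-increasing $\psi(T)\asymp1/T$ for which (1.3) diverges and $D_A(\psi)$ is conull.*

Taking $T_{j+1}=j^{\varepsilon_j}(\log j)T_j$, we see that $\varepsilon$ in (1.2) cannot be replaced by any positive sequence $\varepsilon_j\to0$.

The proof in [KW] uses mixing on the space of grids. With $A$ fixed we are confined to one fibre of that space, a torus, and the trajectory of $\Lambda_A$ may go arbitrarily far into the cusp. In §2 we set up this picture and treat the case $\limsup\kappa>1$. In §3 we reduce Theorem 1.3 to a decoupling estimate, which takes the place of mixing. In §4 we derive that estimate from a bound on certain level sets, uniform over all lattices, which is proved in §§5–6. Theorem 1.5 is proved in §7. In §8 we recover Theorem 1.1 and state some open questions.

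## 2. The torus of grids: a warm-up

Unless stated otherwise, implied constants depend only on $m$, $n$ and the two norms. Write points of $\mathbb R^k$ as $x=(x',x'')\in\mathbb R^m\times\mathbb R^n$. For $\gamma=(r,Q)\in\mathbb R_+^2$ put
$$\|x\|_\gamma=\max\big(\|x'\|/r,\ \|x''\|/Q\big),\qquad \|x\|=\|x\|_{(1,1)}.$$
Given a lattice $\Lambda\subset\mathbb R^k$, let $\mu$ be the Haar probability measure on $\mathbb R^k/\Lambda$, and define on this torus
$$\phi_\gamma(x)=\min_{v\in\Lambda}\|x-v\|_\gamma .$$
This function is subadditive and satisfies
$$|\phi_\gamma(x+u)-\phi_\gamma(x)|\le\|u\|_\gamma. \tag{2.1}$$

When $\Lambda=\Lambda_A$ and $\gamma=(r(T),Q(T)):=(\psi(T)^{1/m},T^{1/n})$, we write $\phi_T$ and $\|\cdot\|_T$. The correspondence used in [KW] then reads
$$b\in E(T)\iff\phi_T(b,0)\ge1,$$
and we have $\kappa(T)=\max\phi_T$. The cube $[0,1)^k$ is a fundamental domain for $\Lambda_A$.

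If $\limsup\kappa(T)<1$, then clearly $D_A(\psi)=\mathbb T^m$. In the other direction we have the following elementary version of the measure-zero theorem of [MN]. Rescaling $\psi$ by $t$ divides $\limsup\kappa$ by $t$, so the two facts together give $t_0=\limsup\kappa(T)$.

**Proposition 2.1.** *If $\limsup\kappa(T)>1$, then $D_A(\psi)$ is null.*

*Proof.* Since $\psi\to0$, the set $D_A(\psi)$ lies in the closure of $A\mathbb Z^n$ in $\mathbb T^m$. A proper closed subgroup is null, so we may assume that $A\mathbb Z^n$ is dense.

Put $L(x)=\limsup_{T\to\infty}\phi_T(x)$. By (2.1), $L(b,y)$ does not depend on $y$. Hence $L(b,0)$ is invariant under translation by $A\mathbb Z^n$, and so $L$ is constant almost everywhere.

Choose $\kappa_0>1$ with $\kappa(T)\ge\kappa_0$ for an unbounded set of $T$, and choose $\eta>0$ with $(1-\eta)\kappa_0>1$. For such $T$ we have $\phi_T\ge(1-\eta)\kappa_0$ on the $\|\cdot\|_T$-ball of radius $\eta\kappa(T)$ around a maximum point of $\phi_T$. A ball of radius $\kappa(T)$ covers the torus, and it is itself covered by $O(\eta^{-k})$ balls of radius $\eta\kappa(T)$. So the smaller ball has measure $\gg\eta^k$. It follows that $L>1$ on a set of positive measure, and hence almost everywhere. ∎

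## 3. From Dirichlet improvability to decoupling

In view of Proposition 2.1 we may work under the hypothesis that, for some $T_*\geq 1$,
$$\kappa(T)\le2\qquad\text{for all }T\ge T_*. \tag{3.1}$$
For any set $I\subset[T_*,\infty)$ define the open set
$$H(I)=\{x\in\mathbb R^k/\Lambda_A:\ \phi_T(x)>1\text{ for some }T\in I\}.$$

**Theorem 3.1.** *There is $\beta=\beta(m,n)>0$ such that the following statements hold whenever (3.1) does.*

(a) *If $S\ge T_*$ and $J\subset[S,\infty)$ is an interval, then $|\lambda(E(J))-\mu(H(J))|\ll S^{-\beta/n}$.*

(b) *Let $T_*\le S_1\le S_2\le S_3$ and $\delta>0$ satisfy $r(S_2)\le\delta r(S_1)$ and $Q(S_2)\le\delta Q(S_3)$. Then for all sets $I\subset[T_*,S_1]$ and $J\subset[S_3,\infty)$,*
$$\big|\mu\big(H(I)\cap H(J)\big)-\mu(H(I))\,\mu(H(J))\big|\ll\delta^\beta .$$

The constants here do not depend on $A$, $\psi$, $I$ or $J$.

*Proof of Theorem 1.3 assuming Theorem 3.1.* Put $I_j=[T_j,T_{j+1})$. Then
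$$\mathbb T^m\smallsetminus D_A(\psi)=\limsup_jE(I_j)=\bigcap_S E([S,\infty)). \tag{3.2}$$
If (1.3) converges, this set is null by the Borel–Cantelli lemma.

Suppose that (1.3) diverges. By Proposition 2.1 we may assume (3.1). Since $\sum_jT_j^{-\beta/n}<\infty$, part (a) gives $\sum_j\mu(H(I_j))=\infty$.

Fix an integer $M\ge2k/(\varepsilon\beta)$ and a residue class modulo $2M+1$ along which the last series diverges. Let $j_1<j_2<\cdots$ be consecutive members of this class, with $j_1$ large. Put
$$p_s=1-\mu\big(H(I_{j_1}\cup\dots\cup I_{j_s})\big).$$
By (1.2), part (b) applies with
$$S_1=T_{j_s+1},\qquad S_2=T_{j_s+1+M},\qquad S_3=T_{j_{s+1}},\qquad\delta=j_s^{-M\varepsilon/k}.$$
Passing to complements, we get
$$p_{s+1}=p_s\big(1-\mu(H(I_{j_{s+1}}))\big)+O(j_s^{-2}).$$
By induction,
$$p_s\le\prod_{i\le s}\big(1-\mu(H(I_{j_i}))\big)+O(1/j_1),$$
and the product tends to $0$. Hence $\mu(H([T_{j_1},\infty)))\ge1-O(1/j_1)$. By part (a), $\lambda(E([T_{j_1},\infty)))\to1$ as $j_1\to\infty$. So the set (3.2) is conull. ∎

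## 4. Almost invariance under translations

Call a set $\Gamma\subset\mathbb R_+^2$ *monotone* if $(r_1-r_2)(Q_1-Q_2)\le0$ for any two of its points. The set of all points $(r(T),Q(T))$ is monotone. Put
$$\Phi_\Gamma=\sup_{\gamma\in\Gamma}\phi_\gamma .$$
The main technical result of the paper is that $\Phi_\Gamma$ is rarely close to $1$.

**Theorem 4.1.** *There is $\beta=\beta(m,n)>0$ with the following property. Let $\Lambda\subset\mathbb R^k$ be any lattice. Let $\Gamma$ be a nonempty monotone set on which at least one of the coordinates $r$, $Q$ varies by a factor of at most $2$. Suppose that $\Phi_\Gamma\le2$ everywhere. Then*
$$\mu\{x:|\Phi_\Gamma(x)-1|\le\delta\}\ll\delta^\beta\qquad\text{for all }\delta>0.$$

We postpone the proof and first draw the consequences.

**Lemma 4.2.** *Assume (3.1), and let $S\ge T_*$ and $\delta>0$. Suppose that either*

(i) *$I\subset[T_*,S]$ and $U=\{(u',0):\|u'\|\le\delta r(S)\}$, or*

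(ii) *$I\subset[S,\infty)$ and $U=\{(0,u''):\|u''\|\le\delta Q(S)\}$.*

*Then every $x$ outside a set of measure $O(\delta^\beta)$ has the following property: either $x+U\subset H(I)$, or $\phi_T<1$ on $x+U$ for all $T\in I$.*

*Proof.* In case (i), split $I$ into the sets
$$I^{(i)}=\{T\in I:2^i\le r(T)/r(S)<2^{i+1}\},\qquad i\ge0.$$
In case (ii), do the same with $Q$ in place of $r$. For nonempty $I^{(i)}$ put $\Phi_i=\sup_{T\in I^{(i)}}\phi_T$. By (2.1), $|\Phi_i(x+u)-\Phi_i(x)|\le2^{-i}\delta$ for $u\in U$.

By Theorem 4.1, the union of the sets $\{|\Phi_i-1|\le2^{-i}\delta\}$ has measure $\ll\sum_i(2^{-i}\delta)^\beta\ll\delta^\beta$. For $x$ outside this union, each function $\Phi_i-1$ is nonzero and of constant sign on $x+U$. ∎

*Proof of Theorem 3.1 modulo Theorem 4.1.* (a) Apply case (ii) of the lemma to $J$, with $\delta\asymp1/Q(S)$ chosen so that $U\supset\{0\}\times[-1,1]^n$. For all $(b,y)\in[0,1)^k$ outside a set of measure $O(S^{-\beta/n})$, we find that $(b,y)\in H(J)$ if and only if $b\in E(J)$.

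(b) Let $f$ and $g$ be the indicator functions of $H(I)$ and $H(J)$. Since $\kappa(S_2)\le2$, every point of the torus has a representative $u$ with
$$\|u'\|\le2r(S_2)\le2\delta r(S_1),\qquad\|u''\|\le2Q(S_2)\le2\delta Q(S_3).$$
Apply case (i) of the lemma to $I$ and case (ii) to $J$. This gives
$$\int f(x+u)g(x)\,d\mu(x)=\int f\big(x+(u',0)\big)\,g\big(x-(0,u'')\big)\,d\mu(x)=\int fg\,d\mu+O(\delta^\beta).$$
The average of the left side over $u\in\mathbb R^k/\Lambda_A$ is $\int f\,d\mu\int g\,d\mu$. ∎

*Proof of Theorem 1.4 modulo Theorem 4.1.* (a) Take $C=2/\beta$. The hypothesis implies (3.1). For $J=[2^i,2^{i+1})$ with $i$ large, we have $1<\sup_{T\in J}\phi_T\le1+O(i^{-C})$ on $H(J)$. Theorems 4.1 and 3.1(a) therefore give $\lambda(E(J))\ll i^{-2}$, and the Borel–Cantelli lemma applies.

(b) By Proposition 2.1 we may assume (3.1). After dropping finitely many terms, we may also assume $S_1\ge T_*$. Put $\delta_j=\max(\kappa(S_j)-1,0)\le1$. Let $B_j$ be the open unit ball of $\|\cdot\|_{S_j}$, and let $x_j$ be a maximum point of $\phi_{S_j}$. When $\delta_j>0$, define
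$$g_j(x)=\frac{\#\{v\in\Lambda_A:x+v\in x_j+\delta_jB_j\}}{\operatorname{vol}(\delta_jB_j)}.$$
Then $\int g_j\,d\mu=1$, and $g_j$ vanishes outside $H(\{S_j\})$.

Let $i\le j$. Let $B$ be the smallest product of two open balls centred at $0$ that contains $\delta_iB_i$ and $\delta_jB_j$. Any two translates of $\delta_iB_i$ and $\delta_jB_j$ meet in volume at most $\operatorname{vol}(\delta_iB_i)\operatorname{vol}(\delta_jB_j)/\operatorname{vol}(B)$. Unfolding the integral, we get
$$\int g_ig_j\,d\mu\le\frac{\#\big(\Lambda_A\cap(x_i-x_j+2B)\big)}{\operatorname{vol}(B)}.$$

Put $l=\lfloor(i+j)/2\rfloor$. We have $r(S_i)\ge2^{(l-i)/k}r(S_l)$ and $Q(S_j)\ge2^{(l-i)/k}Q(S_l)$. Hence $B\supset\rho B_l$, where
$$\rho=\min\big(1,\ 2^{(l-i)/k}\min(\delta_i,\delta_j)\big).$$
The set $3B_l$ contains a fundamental domain, which has volume $1$. So the count above is at most $\operatorname{vol}(2B+3B_l)\le(5/\rho)^k\operatorname{vol}(B)$. Therefore
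$$\delta_i^k\delta_j^k\int g_ig_j\,d\mu\ll\delta_i^k\delta_j^k+2^{-(j-i)/2}(\delta_i^k+\delta_j^k).$$

Given $M$, choose $N$ with $\Sigma:=\sum_{j=M}^N\delta_j^k\ge1$. Put $g=\sum_{j=M}^N\delta_j^kg_j$, omitting the terms with $\delta_j=0$. Then $\int g\,d\mu=\Sigma$ and $\int g^2d\mu\ll\Sigma^2$. By the Cauchy–Schwarz inequality, $\mu(H([S_M,\infty)))\gg1$ uniformly in $M$. By Theorem 3.1(a) and (3.2), $D_A(\psi)$ is not conull. By Theorem 1.3 it is null. ∎

## 5. Level sets are thin: a bounded range of scales

We first treat the case in which both coordinates vary by a factor of at most $2$. No bound on $\Phi_\Gamma$ is needed here.

**Proposition 5.1.** *There is $\beta_0=\beta_0(k)>0$ such that for every lattice $\Lambda$, every finite nonempty monotone set $\Gamma\subset[1,2]^2$ and every $\delta>0$,*
$$\mu\{|\Phi_\Gamma-1|\le\delta\}\ll\delta^{\beta_0}.$$

If $\Phi_\Gamma(x)$ is close to $1$, then for some $\gamma$ the point $x$ is near the boundary of the union of the $\|\cdot\|_\gamma$-unit balls centred on $\Lambda$. We will show that either $x$ can be pushed out of this union, or $x$ is pinched between two of the balls, and that each case has small measure. First we factor out the short vectors of $\Lambda$, so that few balls are involved. We may assume throughout that $\delta$ is small.

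### 5.1. Removing the short vectors

Put $K=(4k+2)(2k+3)+1$. For $0\le i\le k+1$, let $V_i$ be the span of the vectors of $\Lambda$ of norm at most $\delta^{K^{-i}}$. These $k+2$ subspaces increase with $i$, so $V_i=V_{i+1}$ for some $i$. Call this subspace $V$, and set
$$\sigma=\delta^{K^{-i-1}},\qquad\theta=\sigma^{4k+2},\qquad\tau=\theta^{2k+3},\qquad\rho=\sigma\tau=\delta^{K^{-i}}\ge\delta .$$
We will prove the bound $O(\sigma)$. This gives the proposition with $\beta_0=K^{-k-1}$.

Every point of $V$ lies within $k\rho$ of $\Lambda\cap V$. If $V=\mathbb R^k$, then $\Phi_\Gamma\le k\rho$ and there is nothing to prove, so assume $V\ne\mathbb R^k$. Every vector of $\Lambda\smallsetminus V$ has norm greater than $\sigma$. Hence distinct cosets $v+V$, $v\in\Lambda$, are at distance at least $\sigma-k\rho\ge\sigma/2$. In particular,
$$\text{a ball of radius $5$ meets $O(\sigma^{-k})$ of these cosets.} \tag{5.1}$$

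Give linear functionals $\ell=(\ell',\ell'')$ the dual norms, so that $\|\ell\|=\|\ell'\|+\|\ell''\|$. The norm dual to $\|\cdot\|_\gamma$ is
$$h_\gamma(\ell)=r\|\ell'\|+Q\|\ell''\|.$$
Let $\mathcal N$ be the set of functionals of norm $1$ that vanish on $V$. On $\mathcal N$ we have $1\le h_\gamma\le2$. Define
$$f_\gamma(z)=\max_{\ell\in\mathcal N}\big(\ell(z)-h_\gamma(\ell)\big),\qquad G(x)=\max_{\gamma\in\Gamma}\ \min_{v\in\Lambda}f_\gamma(x-v).$$
The function $f_\gamma$ is even and $V$-invariant.

By the Hahn–Banach theorem, the $\|\cdot\|_\gamma$-distance $d$ from $z$ to $V$ equals $\max_{\ell\in\mathcal N}\ell(z)/h_\gamma(\ell)$. Hence $f_\gamma(z)$ lies between $d-1$ and $2(d-1)$. Moreover, the $\|\cdot\|_\gamma$-distance from $x$ to $\Lambda+V$ differs from $\phi_\gamma(x)$ by at most $k\rho$. It follows that
$$\{|\Phi_\Gamma-1|\le\delta\}\subset Z:=\{x\in\mathbb R^k:|G(x)|\le\eta\},\qquad\eta:=2(k+1)\rho .$$
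Since $Z$ is $\Lambda$-periodic, averaging over translates reduces the proposition to the bound
$$\operatorname{vol}(Z\cap B)\ll\sigma\qquad\text{for every ball $B$ of radius }1. \tag{5.2}$$

Fix such a ball, and write $cB$ for the concentric ball of radius $c$. Call $(v,\ell)\in\Lambda\times\mathcal N$ a *contact* of $(x,\gamma)$ if
$$f_\gamma(x-v)=\ell(x-v)-h_\gamma(\ell)\in[-\tau,\tau]. \tag{5.3}$$
This depends on $v$ only through the coset $v+V$. If $x\in B$, that coset meets $5B$.

Say that $x$ is *pinched* between $v$ and $w$ if, for some $\gamma\in\Gamma$, the pair $(x,\gamma)$ has contacts $(v,\ell)$ and $(w,\tilde\ell)$ with $\|\ell-\tilde\ell\|\ge1/2$. We allow $v=w$.

### 5.2. Points that are not pinched

**Lemma 5.2.** *The points of $Z\cap B$ that are not pinched lie in a set of volume $O(\sigma)$.*

*Proof.* Fix a set of $O(1)$ unit vectors $e$ such that every functional of norm $1$ is at least $3/4$ on one of them.

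Let $x\in Z\cap B$ be a point that is not pinched. Choose $\gamma$ attaining the maximum in the definition of $G(x)$, and $v_0$ attaining the corresponding minimum. For each $v\in\Lambda$ choose $\ell_v\in\mathcal N$ attaining $f_\gamma(x-v)$. Since $\eta<\tau$, the pair $(v_0,\ell_{v_0})$ is a contact. Pick $e$ with $\ell_{v_0}(e)\ge3/4$. For all $v\in\Lambda$ and $t\ge0$,
$$f_\gamma(x+te-v)\ge f_\gamma(x-v)+t\,\ell_v(e).$$
If $f_\gamma(x-v)>\tau$, the right side exceeds $\tau-t$. Otherwise $-\eta\le f_\gamma(x-v)\le\tau$, so $(v,\ell_v)$ is a contact. Then $\|\ell_v-\ell_{v_0}\|<1/2$, and the right side is at least $-\eta+t/4$. Consequently
$$G(x+te)>\eta\qquad\text{for }8\eta<t\le\tau/2 .$$

Put $N=\lfloor\tau/(18\eta)\rfloor\asymp1/\sigma$. We have shown that $x$ belongs to one of the sets
$$Z_e=\{x\in Z\cap B:\ x+9j\eta e\notin Z\text{ for }1\le j\le N\}.$$
The translates $Z_e+9j\eta e$, $0\le j\le N$, are pairwise disjoint and lie in $2B$. Hence $\operatorname{vol}(Z_e)\ll1/N\ll\sigma$. ∎

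### 5.3. Pinched points

**Lemma 5.3.** *For any $v,w\in\Lambda$, the points of $B$ pinched between $v$ and $w$ lie in a set of volume $O(\theta^{1/2})$.*

*Proof.* Replace $v$ and $w$ by points of their $V$-cosets lying in $5B$. For each pinched point $x$, fix data $\gamma=(r,Q)$, $\ell$, $\tilde\ell$ as in the definition, and put $s=r-Q\in[-1,1]$. The data of a point $x_i$ will carry the subscript $i$. Since $\Gamma$ is monotone,
$$|r_1-r_2|+|Q_1-Q_2|=|s_1-s_2|. \tag{5.4}$$

*Transversal contacts: $\|\ell+\tilde\ell\|\ge\theta$.* In this case $\|\ell\pm\tilde\ell\|\ge\theta$ for both signs. So for $|t|\le1$,
$$\|\ell+t\tilde\ell\|\ge\max\big(1-|t|,\ \theta-(1-|t|)\big)\ge\theta/2,$$
and the same holds with $\ell$ and $\tilde\ell$ exchanged. Thus the smaller singular value of the map $(\ell,\tilde\ell):\mathbb R^k\to\mathbb R^2$ is $\gg\theta$. On the plane $P=(\ker\ell\cap\ker\tilde\ell)^\perp$ we therefore have
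$$\max\big(|\ell(u)|,|\tilde\ell(u)|\big)\ge c_0\theta\|u\|, \tag{5.5}$$
where $c_0>0$ depends only on the norms.

Divide the points under consideration into $O(\tau^{-1}\theta^{-2k})$ classes, so that within a class $s$ varies by at most $\tau$, and each of $\ell$, $\tilde\ell$ varies by at most $c_0\theta/2$. For $x_1,x_2$ in one class, (5.3) and (5.4) give
$$\ell_1(x_2-x_1)\le f_{\gamma_2}(x_2-v)-f_{\gamma_1}(x_1-v)+h_{\gamma_2}(\ell_1)-h_{\gamma_1}(\ell_1)\le3\tau .$$
Likewise $\ell_2(x_1-x_2)\le3\tau$, and the same bounds hold for $\tilde\ell_1$ and $\tilde\ell_2$. Fix a point $x_0$ of the class. Then
$$\max\big(|\ell_0(x_2-x_1)|,|\tilde\ell_0(x_2-x_1)|\big)\le3\tau+\tfrac12c_0\theta\|x_2-x_1\|$$
for all $x_1,x_2$ in the class, and hence in its closure.

By (5.5), every plane parallel to $P_0$ meets this closure in a set of diameter $O(\tau/\theta)$. So the closure has volume $O(\tau^2\theta^{-2})$. Summing over the classes gives $O(\tau\theta^{-2k-2})=O(\theta)$.

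*Opposite contacts: $\|\ell+\tilde\ell\|<\theta$.* This is where the symmetry of the norms is used. Put $u=(w-v)/2$ and $z=x-(v+w)/2$, so that $x-v=z+u$ and $x-w=z-u$. Since $h_\gamma$ is even, $h_\gamma(\tilde\ell)=h_\gamma(\ell)+O(\theta)$. The two contacts then give $\ell(u\pm z)=h_\gamma(\ell)+O(\theta)$ for both signs. Hence
$$\ell(u)=h_\gamma(\ell)+O(\theta). \tag{5.6}$$
Since $f_\gamma$ is even, we also have $f_\gamma(u\pm z)\le\tau$. This means that
$$\ell^*(u)+|\ell^*(z)|\le h_\gamma(\ell^*)+\tau\qquad\text{for every }\ell^*\in\mathcal N. \tag{5.7}$$

Take two such points $x_1,x_2$. Apply (5.7) at $x_2$ with $\ell^*=\ell_1$, and apply (5.6) at $x_1$. We obtain
$$|\ell_1(z_2)|\le h_{\gamma_2}(\ell_1)-h_{\gamma_1}(\ell_1)+O(\theta).$$
Add to this the same inequality with the indices exchanged. With $a=\|\ell'\|\in[0,1]$ we have $h_\gamma(\ell)=Q+as$, so
$$|\ell_1(z_2)|\le(a_1-a_2)(s_2-s_1)+O(\theta)\le\tfrac14\big((a_1-s_1)-(a_2-s_2)\big)^2+O(\theta).$$

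Following Minty's way of parametrizing monotone sets [M], divide the points into $O(\theta^{-1/2})$ classes within which $a-s$ varies by at most $\theta^{1/2}$. Fixing $x_1$ in a class, we get $|\ell_1(z_2)|\ll\theta$ for all $x_2$ in that class. So each class lies in a slab of width $O(\theta)$. The total volume of these slabs within $B$ is $O(\theta^{1/2})$. ∎

*Proof of Proposition 5.1.* By (5.1), only $O(\sigma^{-2k})$ pairs of cosets can pinch a point of $B$. Lemmas 5.2 and 5.3 give
$$\operatorname{vol}(Z\cap B)\ll\sigma+\sigma^{-2k}\theta^{1/2}=2\sigma,$$
which is (5.2). ∎

## 6. Completion of the proof of Theorem 4.1

It remains to let one coordinate vary over an arbitrarily long range. We will see that only $O(\log(1/\delta))$ dyadic parts of that range matter. Again we may assume that $\delta$ is small.

We begin with three reductions.

1. The function $\Phi_\Gamma$ is an increasing limit of functions $\Phi_{\Gamma_i}$ with $\Gamma_i\subset\Gamma$ finite, and $\{|\Phi_\Gamma-1|\le\delta\}\subset\liminf_i\{|\Phi_{\Gamma_i}-1|\le2\delta\}$. By Fatou's lemma we may assume that $\Gamma$ is finite.
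2. The two factors of $\mathbb R^k$ play symmetric roles, and each can be rescaled at the cost of changing $\Lambda$. So we may assume that $\Gamma\subset[1,2]\times[1,\infty)$ and that $\Gamma$ contains a point with $Q=1$.
3. If $\Gamma$ is split into parts, the set $\{|\Phi_\Gamma-1|\le\delta\}$ is contained in the union of the corresponding sets for the parts. So the parts may be treated separately.

Since $\Phi_\Gamma\le2$, every point of $\mathbb R^k$ is within $\|\cdot\|$-distance $4$ of $\Lambda$. Hence the torus is covered by $L\ll\delta^{-k}$ sets of diameter at most $\delta$. By the pigeonhole principle, for every $u\in\mathbb R^n$ there are an integer $1\le j\le L$ and a vector $v\in\Lambda$ with
$$\|j(0,u)-v\|\le\delta. \tag{6.1}$$

Let $W(Q)$ be the span of $\{v\in\Lambda:\|v\|_{(1,Q)}\le\delta\}$. It is non-decreasing in $Q$, so it takes at most $k+1$ values. Fix a value $W$ attained on $\Gamma$, and let $\Gamma_0$ be the part of $\Gamma$ on which $W(Q)=W$. Let $Q_-$ and $Q_+$ be the least and greatest values of $Q$ on $\Gamma_0$. Put
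$$\Gamma_1=\{(r,Q)\in\Gamma_0:\ Q\le\delta Q_+/(4L)\}.$$
The set $\Gamma_0\smallsetminus\Gamma_1$ splits into $O(\log(1/\delta))$ parts on which $Q$ varies by a factor of at most $2$. After rescaling, Proposition 5.1 applies to each part. Their total contribution is $O(\delta^{\beta_0}\log(1/\delta))$.

Suppose now that $\Gamma_1\ne\varnothing$, so that $Q_+\ge2$. We claim that
$$\phi_{(1,Q_-)}(0,u)\le(k+1)\delta\qquad\text{whenever }\|u\|\le\delta Q_+/(2L). \tag{6.2}$$
Indeed, the vector $v$ in (6.1) satisfies $\|v'\|\le\delta$ and $\|v''\|\le\delta Q_+/2+\delta\le\delta Q_+$. So $v\in W(Q_+)=W$, and $(0,u)$ is within $\delta$ of $v/j\in W$. Since also $W=W(Q_-)$, every point of $W$ is within $k\delta$ of $\Lambda$ in the norm $\|\cdot\|_{(1,Q_-)}$. This proves (6.2).

Let $\gamma=(r,Q)\in\Gamma_1$ and $x\in\mathbb R^k$. Choose $v\in\Lambda$ with $\|x-v\|_\gamma=\phi_\gamma(x)\le2$. Then $u=x''-v''$ satisfies $\|u\|\le2Q\le\delta Q_+/(2L)$. By subadditivity and (6.2),
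$$\phi_\gamma(x)\le\phi_{(r,Q_-)}(x)\le\frac{\|x'-v'\|}{r}+\phi_{(1,Q_-)}(0,u)\le\phi_\gamma(x)+(k+1)\delta .$$
Thus $\Phi_{\Gamma_1}$ differs by at most $(k+1)\delta$ from the single function $\phi_{(r_-,Q_-)}$, where $r_-$ is the least value of $r$ on $\Gamma_1$. Proposition 5.1, applied to a one-point set, shows that $\Gamma_1$ contributes $O(\delta^{\beta_0})$.

Summing over the values of $W$ proves Theorem 4.1 with $\beta=\beta_0/2$. This also completes the proofs of Theorems 1.3 and 1.4. ∎

## 7. The blocks cannot be shortened

We will arrange for the same set $E(T)$ to occur in many consecutive blocks. The same mechanism makes Borel–Cantelli lemmas fail for elongated rectangles in hyperbolic dynamics; see Chernov and Kleinbock [CK].

Let $\alpha=(1+\sqrt5)/2$, and let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers. Then $F_l\alpha-F_{l+1}=(-1)^{l+1}\alpha^{-l}$, and $F_l$ is even exactly when $3\mid l$.

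For this $\alpha$, the three distance theorem [S] says the following. If $l\ge4$ and $F_l\le M\le F_{l+1}$, then $M$ consecutive multiples of $\alpha$ cut $\mathbb T$ into arcs with lengths among $\alpha^{-l},\alpha^{1-l},\alpha^{2-l}$. Exactly $F_{l+1}-M$ of the arcs have length $\alpha^{2-l}$; we call these *long*.

**Lemma 7.1.** *Let $s\ge2$ and $P\ge0$ be integers with $2P+1\le F_{3s-2}$, and let $0<u<\frac12\alpha^{1-3s}$. Put $N=\frac12F_{3s}-P-1$ and $r=\frac12\alpha^{3-3s}-u$. Then the set of $b\in\mathbb T$ at distance at least $r$ from all $q\alpha$ with $|q|\le N$ is*
$$R(P,u)=\bigcup_{|i|\le P}\big[\tfrac12+i\alpha-u,\ \tfrac12+i\alpha+u\big].$$
*This set does not depend on $s$, and its measure is $2u(2P+1)$.*

*Proof.* Take $l=3s-1$ and $M=2N+1=F_{3s}-(2P+1)$. There are $2P+1$ long arcs.

Add the points $q\alpha$ for $q=N+1,\dots,N+2P+1$, one at a time. Each must cut a long arc into pieces of lengths $\alpha^{-l}$ and $\alpha^{1-l}$. The endpoints of that arc are therefore $(q-F_l)\alpha$ and $(q-F_{l-1})\alpha$, and its midpoint is
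$$q\alpha-\tfrac12(F_{3s}\alpha-F_{3s+1})\equiv\big(q-\tfrac12F_{3s}\big)\alpha+\tfrac12\pmod 1 .$$
Here $q-\frac12F_{3s}$ runs from $-P$ to $P$. Finally, $2r>\alpha^{2-3s}$, so only the long arcs contain points at distance at least $r$ from both endpoints. ∎

*Proof of Theorem 1.5.* Divide the large integers $s$ into consecutive stages $s_\nu\le s<s_{\nu+1}$, where $s_{\nu+1}-s_\nu=\lceil\frac12\log\nu\rceil$. Let $0<w_\nu\le1/\nu$ be numbers to be chosen later. Define $P_\nu$ and $u_\nu$ by
$$2P_\nu+1=F_{3s_\nu-2},\qquad2u_\nu(2P_\nu+1)=w_\nu .$$
For $s$ in stage $\nu$ we have $F_{3s_\nu-2}\,\alpha^{1-3s}\gg\nu^{-\frac32\log\alpha}$, and $\frac32\log\alpha<1$. So for large $\nu$, Lemma 7.1 applies to $(s,P_\nu,u_\nu)$ throughout the stage.

Let $N_s$ and $r_s$ be the numbers given by the lemma. They satisfy
$$F_{3s-1}\le2N_s+1<F_{3s},\qquad\alpha^{2-3s}<2r_s<\alpha^{3-3s},$$
and $N_s$ does not depend on the choice of the $w_\nu$. Put $\psi(T)=r_s$ for $N_s<T\le N_{s+1}$. Then $\psi$ is non-increasing and $\psi(T)\asymp1/T$.

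For $s$ in stage $\nu$ and $N_s<T\le N_{s+1}$, we have $E(T)\subset R(P_\nu,u_\nu)$, with equality at $T=N_s+1$. Hence $D_\alpha(\psi)$ is conull as soon as $\sum w_\nu<\infty$.

Let $K_\nu$ be the number of blocks $[T_j,T_{j+1})$ containing a point $N_s+1$ of stage $\nu$. These points grow geometrically, and $\log\log N_s\sim\log\nu$. By the hypothesis on $(T_j)$, each block contains $o(\log\nu)$ of them, so $K_\nu\to\infty$. At most two of these blocks contain points of other stages. Hence the series (1.3) is at least $\sum_\nu(K_\nu-2)w_\nu$, summed over large $\nu$.

Choose disjoint finite sets $\mathcal J_1,\mathcal J_2,\dots$ of indices with $2^{-i}\le\sum_{\nu\in\mathcal J_i}1/\nu\le2^{1-i}$ and $K_\nu\ge2^i+2$ on $\mathcal J_i$. Put $w_\nu=1/\nu$ on their union and $w_\nu=\nu^{-2}$ elsewhere. Then $\sum w_\nu$ converges and (1.3) diverges. ∎

## 8. Concluding remarks and open questions

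### 8.1. Back to pairs

Theorem 1.1 is the almost-everywhere case of the results above, by an argument of [MN] that we recall. Mahler's transference theorem states that the covering radius of a lattice is comparable to the reciprocal of the first minimum of its dual. Thus
$$\kappa(T)^{-1}\asymp\min_{(y,p)\in\mathbb Z^m\times\mathbb Z^n\smallsetminus\{0\}}\big(r(T)\|y\|+Q(T)\|A^{\mathsf T}y-p\|\big).$$
For large $Y$ put $\chi(Y)=1/\sup\{T:\psi(T)\ge1/Y\}$. This function is non-increasing. By Fubini's theorem, $\int^\infty\chi$ converges exactly when the series in Theorem 1.1 does. For $c>0$ consider the inequality
$$\|A^{\mathsf T}y-p\|^n\le c\,\chi(\|y\|^m/c). \tag{8.1}$$

If $\kappa(T)\ge1$ for an unbounded set of $T$, then (8.1) has infinitely many solutions for some large constant $c$. In the convergence case, the Khintchine–Groshev theorem excludes this for almost every $A$, and then $D_A(\psi)=\mathbb T^m$.

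In the divergence case, for almost every $A$ the inequality (8.1) has infinitely many solutions with $c$ as small as we like. Each solution gives $\kappa(T)>2$ at $T=2/\chi(\|y\|^m/c)$. So $D_A(\psi)$ is null by Proposition 2.1.

### 8.2. Eventually always hitting

Take supremum norms, a sequence $r_N\searrow0$ and a point $y\in\mathbb T^m$. Consider the set of $x\in\mathbb T^m$ such that, for all large $N$, some point $x+Aq$ with $\|q\|\le N$ lies in the open ball of radius $r_N$ around $y$. This is the eventually always hitting set in the sense of Kelmer [K] and [KW, §7.4]. It equals $y+D_A(\psi)$, where $\psi(T)=r_N^m$ for $N^n<T\le(N+1)^n$. So Theorem 1.3 decides its measure for every $\mathbb Z^n$-action by translations of a torus, whereas [KW] treats almost every action.

One may instead restrict $q$ to the positive orthant. For circle rotations, this version of the problem is raised in [KKR, §7]. Our proof does not cover it, because the second half of Lemma 5.3 uses the identity $h_\gamma(-\ell)=h_\gamma(\ell)$. We do not know whether Theorem 1.3 holds for every matrix in that setting.

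### 8.3. Regular functions

The function constructed in §7 is a step function, and we do not know whether dyadic blocks suffice for every matrix when $\psi$ is a power function. Also, our constant $C$ in Theorem 1.4(a) is very large. It would be interesting to know whether any $C>1$ will do.
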